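\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\aH}{\alpha_{\mathrm{H}}}
\newcommand{\aLS}{\alpha_{\mathrm{LS}}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
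\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Beyond the universal estimates via a flat bush]{Oscillatory integral operators and curved Kakeya maximal functions: beyond the universal estimates via a flat bush}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chen, Gan, Guo, Hickman, Iliopoulou and Wright on real analytic H\"ormander-type operators, variable Schr\"odinger propagators and curved Kakeya/Nikodym maximal functions in odd dimensions. The maximal estimates follow from the bush argument, pigeonholing and Taylor's theorem, with no polynomial partitioning, multilinear Kakeya inequality or semialgebraic geometry. The uniform sublevel set estimates follow from a single determinant. For $n \geq 5$, an example shows that the propagator/Nikodym half of the theorem is false as originally stated. We prove that half with a corrected hypothesis, and also under a weaker rank condition.
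\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec: background}

\subsection{The oscillatory operators}
Throughout, $n \geq 3$ is odd and
\begin{equation*}
 m := \tfrac{n-1}{2}, \qquad k := m+1, \qquad d := 2m = n-1.
\end{equation*}
Points of $\R^n$ are written $\bx = (x,t) \in \R^d \times \R$. Let $\phi(x,t;y)$ be real-valued and real analytic for $|x|, |t|, |y| < 1$, where $y \in \R^d$. It is a \textit{H\"ormander-type phase} if, at every point $(\bx;y_0)$,
\begin{itemize}
\item[H1)] $\det \partial^2_{xy}\phi(\bx;y_0) \neq 0$;
\item[H2)] $\det \partial^2_{yy} \inn{\partial_{\bx}\phi(\bx;y)}{\bn}|_{y=y_0} \neq 0$, where $\bn \in \R^n$ is a unit vector orthogonal to all the $\partial_{y_j}\partial_{\bx}\phi(\bx;y_0)$.
\end{itemize}
Let $a$ be a smooth amplitude supported in a small neighbourhood of the origin, whose size depends only on $\phi$. For $\lambda \geq 1$, the \textit{H\"ormander-type operator} and the \textit{variable Schr\"odinger propagator} are
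\begin{equation*}
 S^{\lambda}f(\bx) = S^{\lambda}[\phi;a]f(\bx) := \int_{\R^d} e^{i\lambda\phi(\bx/\lambda;y)} a(\bx/\lambda;y) f(y)\,\ud y, \qquad U^{\lambda}f := S^{\lambda}\hat{f}.
\end{equation*}
Both act on Schwartz functions, and $\hat{f}(y) = \int e^{-i\inn{x}{y}}f(x)\,\ud x$. We assume $\partial_y\phi(0;0) = 0$, since subtracting a linear function of $y$ from $\phi$ changes no operator norm.

\subsection{Geometric maximal functions}
Fix $\rho > 0$ small in terms of $\phi$. Let $Y_{\phi}$ be the closed $\rho$-ball about $0 \in \R^d$ and $I_{\phi} := [-\rho,\rho]$. By H1), each $\ell = (\omega,y) \in Y_{\phi} \times Y_{\phi}$ determines a curve $\gamma_{\ell} \colon I_{\phi} \to \R^d$ near the origin through the equation
\begin{equation}\label{eq: curves}
 \partial_y\phi(\gamma_{\ell}(t),t;y) = \omega.
\end{equation}
For $0<\delta<1$ its tube is $T_{\ell}^{\delta} := \{(x,t) \in \R^d \times I_{\phi} : |x - \gamma_{\ell}(t)| < \delta\}$. The \textit{Kakeya} and \textit{Nikodym maximal functions} are
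\begin{equation*}
 \cK^{\delta}g(y) := \sup_{\omega \in Y_{\phi}} \frac{1}{|T^{\delta}_{(\omega,y)}|}\int_{T^{\delta}_{(\omega,y)}}|g|, \qquad
 \cN^{\delta}g(\omega) := \sup_{y \in Y_{\phi}} \frac{1}{|T^{\delta}_{(\omega,y)}|}\int_{T^{\delta}_{(\omega,y)}}|g|.
\end{equation*}

\subsection{Universal estimates}
Put $q(n) := 2 \cdot \frac{n+1}{n-1} = 2 + \frac{2}{m}$ and, for $2 \leq q \leq q(n)$,
\begin{equation*}
 \aH(q) := \tfrac12 - k\big(\tfrac12 - \tfrac1q\big), \qquad \aLS(q) := \aH(q) + d\big(\tfrac12 - \tfrac1q\big).
\end{equation*}
Every H\"ormander-type phase satisfies
\begin{equation}\label{eq: Stein}
 \|S^{\lambda}f\|_{L^q(B_R)} \lesssim R^{\aH(q)}\|f\|_2, \qquad 2 \leq q \leq q(n),
\end{equation}
for all balls $B_R$ of radius $R \geq 1$. The endpoints are theorems of H\"ormander \cite{Hormander} and Stein \cite{Stein86}, and H\"older's inequality gives the rest. We also use the stationary phase bound behind Stein's theorem (see \cite[Chapter IX]{Stein93}): the kernel of $S^{\lambda}(S^{\lambda})^*$ is
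\begin{equation}\label{eq: kernel}
 O\big((1+|\bx - \bz|)^{-m}\big).
\end{equation}
The corresponding universal bound for $U^{\lambda}$ on $L^q$ is $\lambda^{\aLS(q)+\varepsilon}$. For $\cK^{\delta}$ and $\cN^{\delta}$ on $L^p$, $p \geq k$, it is $\delta^{-m/p - \varepsilon}$. None of these exponents can be lowered for general phases, because the curves may be compressed into a surface of dimension $k$; see \cite{Bourgain91, Wisewell, CGGHIW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results and overview of the argument}\label{sec: main}

\subsection{Beyond the universal estimates}
Chen, Gan, Guo, Hickman, Iliopoulou and Wright \cite{CGGHIW} introduced conditions designed to exclude such compression. They concern the minors, viewed as functions of $t$, of
\begin{equation*}
 A(t;\ell) := \partial^2_{yy}\phi(\gamma_{\ell}(t),t;y).
\end{equation*}
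For $\sfa, \sfb \subseteq \{1,\dots,d\}$, let $[A]_{\sfa,\sfb}$ be the submatrix with rows $\sfa$ and columns $\sfb$. A phase is \textit{translation-invariant} if $\phi = \inn{x}{y} + \psi(t;y)$ with $\psi(0;y) \equiv 0$. In that case $A = A(t;y)$ does not depend on $\omega$.

\begin{definition}[Hypothesis I): Kakeya non-compression]
There are $\sfa$, $\sfb$ of cardinality $k$ such that, for almost every $y$, the function $\det[A(\,\cdot\,;y)]_{\sfa,\sfb}$ is not a linear combination of the minors of $[A(\,\cdot\,;y)]_{\sfa,\sfb}$ of orders $1, \dots, k-1$.\footnote{The index set in \cite[Definition 2.6]{CGGHIW} formally contains the minor of order $k$ as well, so that no phase would qualify. We exclude it, as is done in \cite[\S5.1]{CGGHIW}.}
\end{definition}

\begin{definition}[Hypothesis II$'$): Nikodym non-compression]
There is $\sfa$ of cardinality $k$ with the following property. Take $\sfb := \{1,\dots,d\}$ and let $\cV(\ell)$ be the linear span of the minors of $[A(\,\cdot\,;\ell)]_{\sfa,\sfb}$ of orders $1, \dots, k$. Then, for $\ell$ near the origin,
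\begin{enumerate}[a)]
\item the constant function $1$ does not lie in $\cV(\ell)$;
\item $\dim \cV(\ell)$ is independent of $\ell$.
\end{enumerate}
\end{definition}

Hypothesis II) of \cite[Definition 2.7]{CGGHIW} is phrased with Taylor coefficients in $t$; its two parts imply a) and b), the second by analyticity. The real difference is that it takes $\sfb$ to have cardinality $k$. For $n = 3$ this is the same choice as ours, since $k = d$.

\begin{theorem}\label{thm: osc}
Let $n \geq 3$ be odd and let $\phi$ be a real analytic H\"ormander-type phase.
\begin{enumerate}[I)]
\item If $\phi$ is translation-invariant and satisfies Hypothesis I), there is $q_{\phi} < q(n)$ such that $\|S^{\lambda}f\|_{L^q(\R^n)} \lesssim \|f\|_{\infty}$ for all $q \geq q_{\phi}$ and $\lambda \geq 1$.
\item If $\phi$ satisfies Hypothesis II$\,'$) and $2 < q < q(n)$, there is $\eta > 0$ such that $\|U^{\lambda}f\|_{L^q(\R^n)} \lesssim \lambda^{\aLS(q) - \eta}\|f\|_q$ for all $\lambda \geq 1$.
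\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm: geom}
Let $n$ and $\phi$ be as above and $k < p < \infty$.
\begin{enumerate}[I)]
\item If $\phi$ is translation-invariant and satisfies Hypothesis I), there is $\eta > 0$ such that $\|\cK^{\delta}g\|_{L^p(Y_{\phi})} \lesssim \delta^{-m/p+\eta}\|g\|_p$ for all $0 < \delta < 1$.
\item If $\phi$ satisfies Hypothesis II$\,'$), the same holds for $\cN^{\delta}$.
\end{enumerate}
\end{theorem}

These are \cite[Theorems 2.8 and 2.9]{CGGHIW}, with one exception: in part II) for $n \geq 5$ we assume II$'$) in place of II). Some change is unavoidable, since \S\ref{sec: example} gives a phase satisfying II) for which both conclusions fail. The next result shows that little depends on the form of the correction.

\begin{proposition}\label{prop: rank}
In both theorems, Hypothesis II$\,'$) may be replaced by the following condition: for $\ell$ near the origin, no $d \times d$ matrix $D$ satisfies
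\begin{equation}\label{eq: rank}
 \rank\big(\Id - A(t;\ell)D\big) \leq m \qquad \text{for all $t$.}
\end{equation}
\end{proposition}

This condition follows from part a) of II$'$) alone, by \eqref{eq: Cauchy Binet} below. Proposition~\ref{prop: rank} is proved in the appendix and is not used elsewhere.

\subsection{Context for the results}

\noindent i) \textit{The original proof.} In \cite{CGGHIW}, a broad-narrow decomposition, the multilinear Kakeya inequality and two nested polynomial partitioning algorithms place a potential counterexample near an algebraic variety. Concentration there is excluded by the method of Katz--Rogers \cite{KR}, which rests on theorems of Tarski--Seidenberg, Gromov and Wongkew, and by sublevel set estimates proved with Wronskians and power series. We keep the outline of \cite{CGGHIW}, which is to find a surface and then contradict a sublevel set estimate, but need none of these tools.\medskip

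\noindent ii) \textit{More recent results.} Guo--Liu--Xi \cite{GLX} use the polynomial method to obtain explicit gains under a finite contact order condition. Nadjimzadah \cite{Nadjimzadah} obtains larger gains for an open class of translation-invariant phases in $\R^3$. We make no attempt at good exponents. For semialgebraic families of curves in $\R^3$, Guo--Guth--Nadjimzadah--Shen--Zhang \cite{GGNSZ} show by semialgebraic methods that a Kakeya set of dimension $2$ exists only if one lies in a surface. Ballesta-Yag\"ue--Hickman--Roy \cite{BHR} take Theorem~\ref{thm: geom} I) as an input for phases of arbitrary signature. They observe that the estimates of \cite{CGGHIW} lack the uniformity over scales $R \leq \lambda$ which their application requires, and they supply it. We need this uniformity too, and build it into Proposition~\ref{prop: hyp}.\medskip

\noindent iii) \textit{Borrowed ideas.} The bush argument is due to Bourgain \cite{Bourgain91a}; see \cite{Wisewell} for curves. The chain count in \S\ref{sec: maximal} is an instance of Christ's method of refinements \cite{Christ}, and amounts to a crude nonlinear Loomis--Whitney inequality in the spirit of \cite{BCW}. Its conclusion is a form of the planiness of Katz--\L aba--Tao \cite{KLT}. The passage to oscillatory integrals in \S\ref{sec: osc} is Bourgain's \cite{Bourgain91a, Bourgain91}, adapted to propagators in \cite{CGGHIW}. We shorten it by using a continuous wave packet transform, as in \cite{CF}.

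\subsection{Overview of the proof}
Suppose that about $\delta^{-d}$ separated tubes lie in a union $E$ of about $\delta^{-k}$ cubes of side $\delta$.\medskip

\noindent i) \textit{One bush suffices.} Two points determine a curve. Hence the tubes through a typical point already cover a large part of $E$.\medskip

\noindent ii) \textit{Some bush is flat.} If not, $k+1$ bushes cross transversally on a large part of $E$. Moving along each of them in turn reaches many more than $\delta^{-k}$ cubes of $E$. So one bush lies near a smooth $k$-dimensional surface, and by i) so does much of $E$. See \S\ref{sec: maximal}.\medskip

\noindent iii) \textit{Non-concentration.} If many tubes follow such a surface, then $d+1$ nearby ones give a matrix of difference quotients which nearly has rank at most $m$ at many times. See \S\ref{sec: non-concentration}. The hypotheses forbid this, by the sublevel set estimate of \S\ref{sec: sublevel}.\medskip

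The only results quoted in the proof of Theorem~\ref{thm: geom} are van der Corput's sublevel set lemma and Marcinkiewicz interpolation. Theorem~\ref{thm: osc} also uses \eqref{eq: Stein} and \eqref{eq: kernel}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A counterexample under the original Nikodym hypothesis}\label{sec: example}

The following is a variant of an example of M.~Shen presented in \cite[\S3.4]{CGGHIW}. Let $n \geq 5$ and split vectors as $y = (y',y'') \in \R^m \times \R^m$. Let $\Pi$ be the $m \times m$ matrix which reverses the order of the coordinates. It is symmetric, $\Pi^2 = \Id$, and $\Pi_{11} = 0$ because $m \geq 2$. Define
\begin{equation*}
 \phi(x,t;y) := \inn{x}{y} + \tfrac12\inn{A(t)y}{y}, \qquad A(t) := \begin{pmatrix} 0 & t\,\Id \\ t\,\Id & t^2\Id - \Pi \end{pmatrix}.
\end{equation*}
As $A'(t)$ is invertible, $\phi$ is of H\"ormander type.

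Take $\sfa = \sfb = \{1,\dots,k\}$. Then $[A(0)]_{\sfa,\sfb} = 0$, so the minors of $[A]_{\sfa,\sfb}$ are polynomials in $t$ which vanish at $0$ and do not depend on $\ell$. They equal their Taylor polynomials of order $2k$ about any point, their span omits $1$, and its dimension is constant. Thus Hypothesis II) of \cite{CGGHIW} holds.

The curves are $\gamma_{\ell}(t) = \omega - A(t)y$. Given $\omega$, choose $y := -(\omega', \Pi\omega'')$. Then $\gamma_{\ell}(t) = (u,tu)$ with $u = \omega' - ty''$, so all these curves lie in the $k$-dimensional surface $\{x'' = tx'\}$. Testing on the $\delta$-neighbourhood of a bounded piece of it gives $\|\cN^{\delta}\|_{p \to p} \gtrsim \delta^{-m/p}$.

For the propagator, let $a = 1$ near the origin and put
\begin{equation*}
 \hat{f}(y) := e^{i\lambda(|y'|^2 + \inn{\Pi y''}{y''})/2}\chi(y),
\end{equation*}
where $\chi \geq 0$ is a bump function of small support with $\chi(0) > 0$. Then $\|f\|_2 \lesssim 1$ and $\|f\|_{\infty} \lesssim \lambda^{-m}$, so $\|f\|_q \lesssim \lambda^{-m(1-2/q)}$. With $s := t/\lambda$ and $u := y' + sy''$, the phase in $U^{\lambda}f(x,t)$ is
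\begin{equation*}
 \inn{x'}{u} + \lambda|u|^2/2 + \inn{x'' - sx'}{y''}.
\end{equation*}
Stationary phase in $u$ gives $|U^{\lambda}f| \gtrsim \lambda^{-m/2}$ when $|x'|, |t| \leq c\lambda$ and $|x'' - sx'| \leq 1$, for small $c$ and large $\lambda$. This set has measure $\sim \lambda^k$. Hence
\begin{equation*}
 \|U^{\lambda}\|_{q \to q} \gtrsim \lambda^{m/2 - (m-1)/q} = \lambda^{\aLS(q)} \qquad \text{for $2 \leq q \leq q(n)$.}
\end{equation*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-concentration}\label{sec: non-concentration}

\subsection{Regular families and the sublevel set condition}
To treat both problems at once, let $\pi \colon \R^{2d} \to \R^d$ denote $(\omega,y) \mapsto y$ in Case I) and $(\omega,y) \mapsto \omega$ in Case II). We use only two properties of the curves.

\begin{definition}
Let $\cL \subset \R^{2d}$ be a compact convex set with non-empty interior and $I$ a compact interval. A map $\gamma \colon \cL \times I \to \R^d$, $(\ell,t) \mapsto \gamma_{\ell}(t)$, is a \textit{regular family} with constant $C_{\circ}$ if $\diam(\cL \times I) \leq C_{\circ}$, $\|\gamma\|_{C^3} \leq C_{\circ}$ and
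\begin{equation}\label{eq: regular}
 |\ell - \tilde{\ell}| \leq C_{\circ}\Big(|\Delta(s)| + \frac{|\Delta(t) - \Delta(s)|}{|t-s|}\Big), \qquad \Delta := \gamma_{\ell} - \gamma_{\tilde{\ell}},
\end{equation}
for all $\ell, \tilde{\ell} \in \cL$ and distinct $s,t \in I$.
\end{definition}

We refer to $\ell$ itself as a curve. By \eqref{eq: regular}, two points determine a curve:
\begin{equation}\label{eq: two points}
 |\ell - \tilde{\ell}| \lesssim |t-s|^{-1}\big(|\Delta(s)| + |\Delta(t)|\big).
\end{equation}
So do a point and a velocity. Indeed, letting $t \to s$ shows that
\begin{equation}\label{eq: Theta}
 \Theta_s(\ell) := (\gamma_{\ell}(s), \dot{\gamma}_{\ell}(s)) \quad \text{is bi-Lipschitz, and hence} \quad \|(\partial_{\ell}\Theta_s)^{-1}\| \lesssim 1.
\end{equation}

For a $d \times d$ matrix $M$, let $\fs(M)$ be its distance in operator norm from the matrices of rank at most $m$.

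\begin{definition}
For $B \geq 1$, let $\bS(\gamma;\pi;B)$ denote the following statement.\smallskip

\noindent For every $L \geq B$ there is a set $Z_L \subset \R^d$ with $|Z_L| \leq L^{-1}$ such that
\begin{equation*}
 \big|\big\{t \in I : \fs\big(\partial_{\ell}\gamma_{\ell}(t)H\big) \leq L^{-B}\big\}\big| \leq L^{-1}
\end{equation*}
whenever $\ell \in \cL$, $\pi\ell \notin Z_L$, and $H \colon \R^d \to \R^{2d}$ is linear with $\pi H = \Id$ and $\|H\| \leq L$.
\end{definition}

For translation-invariant $\phi$ and $J = [t_0,t_0+\tau] \subseteq I_{\phi}$, consider the rescaled phase
\begin{equation*}
 \phi_J(x,t;y) := \inn{x}{y} + \tau^{-1}\big(\psi(t_0+\tau t;y) - \psi(t_0;y)\big), \qquad 0 \leq t \leq 1.
\end{equation*}
Let $\gamma^J$ be its family of curves, with $y \in Y_{\phi}$ and $|\omega| \leq C_{\phi}$ for a fixed large constant $C_{\phi}$. The next result is proved in \S\ref{sec: sublevel}.

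\begin{proposition}\label{prop: hyp}
Under the hypotheses of either part of Theorem~\ref{thm: geom}, the family \eqref{eq: curves} is regular and satisfies $\bS(\gamma;\pi;B)$ for some $B$. In Case I) the same holds for every $\gamma^J$, with $C_{\circ}$ and $B$ independent of $J$.
\end{proposition}

\subsection{Non-concentration for flat sets}
Fix a regular family and $0 < \delta < 1$. We work on the grid $\G := \delta\Z^d \times \{t \in I : t - \min I \in \delta\Z\}$ with the discrete tubes
\begin{equation*}
 T_{\ell} := \{(x,t) \in \G : |x - \gamma_{\ell}(t)| \leq C'\delta\}.
\end{equation*}
Here $C' = C'(n,C_{\circ})$ is chosen so that the $\delta$-tube $T_{\ell}^{\delta}$ over $I$ lies in $T_{\ell} + [0,\delta)^n$. Each $T_{\ell}$ has $O(1)$ points at each time. A set $\T \subset \cL$ is \textit{separated} if $|\pi\ell - \pi\tilde{\ell}| \geq \delta$ for distinct $\ell, \tilde{\ell} \in \T$, in which case $\#\T \lesssim \delta^{-d}$. For $G \subseteq \G$, the number of incidences is
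\begin{equation*}
 \cI(\T,G) := \sum_{\ell \in \T} \#(T_{\ell} \cap G) \lesssim \delta^{-n}.
\end{equation*}

Here and in \S\ref{sec: maximal}, $K$ is a parameter which is large in terms of $n$, $C_{\circ}$ and $B$. We write $X \lessapprox Y$ if $X \leq K^CY$. The exponents $C$ depend only on $n$.

\begin{definition}
A set $G \subseteq \G$ is \textit{$(r,K)$-flat} if each slice $G_t := \{x : (x,t) \in G\}$ has these properties:
\begin{enumerate}[a)]
\item $G_t$ can be covered by $Kr^{-m}$ balls of radius $r$;
\item for each $x \in G_t$ there is a linear subspace $V \subset \R^d$ with $\dim V \leq m$ such that $\dist(\tilde{x} - x, V) \leq K(r^2 + |\tilde{x} - x|^2)$ for all $\tilde{x} \in G_t$.
\end{enumerate}
\end{definition}

The model is a set whose slices lie within $r^2$ of smooth $m$-dimensional surfaces.

\begin{theorem}[Non-concentration for flat sets]\label{thm: non-concentration}
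There is $C_1 = C_1(n)$ with the following property. If $\bS(\gamma;\pi;B)$ holds, then for each large $K$ there is a set $Z \subset \R^d$ with $|Z| \leq K^{-1}$ such that
\begin{equation*}
 \cI(\T,G) < K^{-1}\delta^{-n}
\end{equation*}
whenever $\T$ is separated, $\pi(\T) \cap Z = \emptyset$, and $G$ is $(r,K)$-flat with $\delta^{1/2} \leq r \leq K^{-C_1B}$.
\end{theorem}

\begin{proof}
Suppose $\cI(\T,G) \geq K^{-1}\delta^{-n}$. The set $Z$ plays no role until the end. Say that $\ell$ \textit{hits at time $t$} if $T_{\ell} \cap G$ contains a point with last coordinate $t$.\medskip

\noindent\underline{Step 1: A cluster.} There are $\gtrapprox \delta^{-d}$ curves in $\T$ which each hit at $\gtrapprox \delta^{-1}$ times. Each has $\gtrapprox \delta^{-2}$ pairs of hitting times $(s_1,s_2)$ with $|s_1 - s_2| \gtrapprox 1$, so one such pair is shared by $\gtrapprox \delta^{-d}$ of them. Cover $G_{s_1}$ and $G_{s_2}$ as in a), and pigeonhole over the $K^2r^{-d}$ pairs of balls. By \eqref{eq: two points}, we obtain a set $\T'$ of these curves with
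\begin{equation*}
 \#\T' \gtrapprox (r/\delta)^d \qquad \text{and} \qquad \diam \T' \lessapprox r.
\end{equation*}

\noindent\underline{Step 2: A simplex.} There are $\gtrapprox \delta^{-1}$ times at which $\gtrapprox \#\T'$ members of $\T'$ hit. Fix one. By separation, for $w \geq r$ the $wr$-neighbourhood of an affine hyperplane contains $\lessapprox w(r/\delta)^d$ points of $\pi(\T')$. For a suitable $w \gtrapprox 1$, this is less than half the number of members which hit; note that $w \geq r$ if $C_1$ is large. Choose hitting members $\ell_0, \dots, \ell_d$ in succession, with each $\pi\ell_i$ at distance at least $wr$ from the affine span of its predecessors. This can be done in $\gtrapprox (\#\T')^{d+1}$ ways.

Summing over the times, we find one such tuple whose members hit simultaneously at $\gtrapprox \delta^{-1}$ times. Let $H_0$ be the $2d \times d$ matrix with columns $\ell_i - \ell_0$. Then $\|H_0\| \lessapprox r$ and $|\det \pi H_0| \gtrapprox r^d$, so $\|(\pi H_0)^{-1}\| \lessapprox r^{-1}$. Therefore
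\begin{equation*}
 H := H_0(\pi H_0)^{-1} \qquad \text{satisfies} \qquad \pi H = \Id, \quad \|H\| \lessapprox 1.
\end{equation*}

\noindent\underline{Step 3: Concluding the argument.} At a common hitting time $t$, choose $x_i \in G_t$ within $O(\delta)$ of $\gamma_{\ell_i}(t)$. Then $|x_i - x_0| \lessapprox r$. As $\delta \leq r^2$, Taylor's theorem gives
\begin{equation*}
 \partial_{\ell}\gamma_{\ell_0}(t)(\ell_i - \ell_0) = x_i - x_0 + O(K^Cr^2).
\end{equation*}
By b), the columns of $\partial_{\ell}\gamma_{\ell_0}(t)H_0$ lie within $K^Cr^2$ of a single subspace of dimension at most $m$. Hence $\fs(\partial_{\ell}\gamma_{\ell_0}(t)H) \lessapprox r$, and this persists when $t$ moves by at most $\delta$.

Consequently there is $C_* = C_*(n) \geq 1$ such that, with $L := K^{C_*}$,
\begin{equation*}
 \|H\| \leq L \qquad \text{and} \qquad \big|\big\{t \in I : \fs\big(\partial_{\ell}\gamma_{\ell_0}(t)H\big) \leq Lr\big\}\big| > L^{-1}.
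\end{equation*}
Take $Z := Z_L$ and $C_1 \geq 2C_*$. Then $Lr \leq L^{-B}$ and $\pi\ell_0 \notin Z_L$, which contradicts $\bS(\gamma;\pi;B)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform sublevel set estimates}\label{sec: sublevel}

\subsection{Linear combinations of real analytic functions}
Van der Corput's sublevel set lemma (see \cite{CCW}) states that if $j \geq 1$ and a real function satisfies $|h^{(j)}| \geq c > 0$ on an interval, then on that interval
\begin{equation}\label{eq: vdC}
 |\{|h| \leq \sigma\}| \lesssim_j (\sigma/c)^{1/j}.
\end{equation}
We need a standard consequence. Let $U$ be a compact convex set with non-empty interior, and let $h(u;v)$ be real analytic near $U \times \{v_{\circ}\}$ with $h(\,\cdot\,;v_{\circ}) \not\equiv 0$ on $U$. Then there is $\kappa > 0$ such that
\begin{equation}\label{eq: analytic sublevel}
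 |\{u \in U : |h(u;v)| \leq \sigma\}| \lesssim \sigma^{\kappa} \qquad \text{for all $\sigma > 0$ and all $v$ near $v_{\circ}$.}
\end{equation}
Indeed, at each point of $U \times \{v_{\circ}\}$ some directional derivative $(e \cdot \partial_u)^jh$, $j \geq 0$, is non-zero, and so is bounded below nearby. If $j = 0$ the sublevel set is locally empty for small $\sigma$. Otherwise apply \eqref{eq: vdC} on lines parallel to $e$. Compactness then gives \eqref{eq: analytic sublevel}.

\begin{lemma}\label{lem: sublevel}
Let $f$ and finitely many functions $g_j$ be real analytic near $I \times Y$, where $Y$ is a closed ball. Let $\cV(y)$ be the span of the $g_j(\,\cdot\,;y)$, let $N := \max_Y \dim \cV(y)$, and put
\begin{equation*}
 \mu(y;\sigma) := \sup_{g \in \cV(y)} |\{t \in I : |f(t;y) - g(t)| \leq \sigma\}|, \qquad 0 < \sigma < 1.
\end{equation*}
Then $\dim \cV(y) = N$ for almost every $y$. If some $y_{\circ}$ satisfies $\dim \cV(y_{\circ}) = N$ and $f(\,\cdot\,;y_{\circ}) \notin \cV(y_{\circ})$, there is $\kappa > 0$ such that $\mu(y;\sigma) \lesssim \sigma^{\kappa}$ holds
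\begin{enumerate}[i)]
\item for all $y \in Y$ outside a set, depending on $\sigma$, of measure $O(\sigma^{\kappa})$;
\item for all $y$ in a fixed neighbourhood of $y_{\circ}$ in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Functions $h_1, \dots, h_N$ are linearly independent exactly when $\det(h_j(t_i)) \neq 0$ for some $t_1, \dots, t_N$. The first assertion follows, since a non-trivial analytic function of $y$ is non-zero almost everywhere.

Relabel so that $g_1, \dots, g_N$ give a basis of $\cV(y_{\circ})$, and define
\begin{equation*}
 \cD(t_0,\dots,t_N;y) := \det\big(f(t_i;y),\ g_1(t_i;y),\ \dots,\ g_N(t_i;y)\big)_{i=0}^N.
\end{equation*}
This function is analytic and $\cD(\,\cdot\,;y_{\circ}) \not\equiv 0$. We claim that
\begin{equation*}
 |\cD(t_0,\dots,t_N;y)| \leq C_0\max_i |f(t_i;y) - g(t_i)| \qquad \text{for all $y \in Y$ and $g \in \cV(y)$,}
\end{equation*}
with $C_0$ independent of $y$ and $g$. This is trivial if $\cD(\,\cdot\,;y) \equiv 0$. Otherwise $g_1, \dots, g_N$ are independent at $y$, so they span $\cV(y)$. Replacing $f$ by $f - g$ then leaves the determinant unchanged, and we expand along the first column.

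Taking every $t_i$ in the sublevel set of $f - g$, we obtain
\begin{equation*}
 \mu(y;\sigma)^{N+1} \leq \big|\big\{\vec{t} \in I^{N+1} : |\cD(\vec{t}\,;y)| \leq C_0\sigma\big\}\big|.
\end{equation*}
Now ii) follows from \eqref{eq: analytic sublevel} with $u = \vec{t}$ and $v = y$. Part i) follows from \eqref{eq: analytic sublevel} with $u = (\vec{t},y)$ and Chebyshev's inequality in $y$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: hyp}}

\begin{proof}[Proof (of Proposition~\ref{prop: hyp})]
We first check regularity. Differentiating \eqref{eq: curves} in $\ell$ gives
\begin{equation}\label{eq: derivative}
 \partial_{\ell}\gamma_{\ell}(t)(u,v) = (\partial^2_{xy}\phi)^{-1}\big(u - A(t;\ell)v\big).
\end{equation}
Differentiating it in $t$ shows that $(\dot{\gamma}_{\ell}(t),1)$ is parallel to $\bn$, so H2) says that $\partial_tA$ is invertible. By \eqref{eq: derivative}, a vector $(u,v)$ in the kernel of $\partial_{\ell}\Theta_0(0)$ satisfies $u = Av$ and $(\partial_tA)v = 0$. Hence $\partial_{\ell}\Theta_0(0)$ is invertible. The derivative of $\ell \mapsto \big(\gamma_{\ell}(s), \frac{1}{t-s}\int_s^t\dot{\gamma}_{\ell}\big)$ is within $O(\rho)$ of this fixed matrix, which gives \eqref{eq: regular} for small $\rho$.

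The rescaled curves are $\gamma^J_{\ell}(t) = \omega - \int_0^t(\partial_t\partial_y\psi)(t_0+\tau s;y)\,\ud s$, so they are uniformly bounded in $C^3$. Their velocities are independent of $\omega$, with $y$-derivative $-\partial_tA(0;0) + O(\rho)$. Thus $|y - \tilde{y}| \lesssim |\Delta(t) - \Delta(s)|/|t-s|$ and $|\omega - \tilde{\omega}| \lesssim |\Delta(s)| + |y - \tilde{y}|$, uniformly in $J$.

We turn to $\bS(\gamma;\pi;B)$. Let $B$ be large, $L \geq B$ and $\sigma := L^{d-B}$. Observe that
\begin{equation}\label{eq: minors}
 \|M\| \lesssim L, \ \ \fs(M) \lesssim L^{-B} \quad \Longrightarrow \quad |\det[M]_{\sfa,\sfb}| \leq \sigma \ \text{ whenever } |\sfa| = |\sfb| \geq k.
\end{equation}

\noindent I) Here $Hv = (Pv,v)$ for some matrix $P$, and $\partial_{\ell}\gamma_{\ell}(t)H = P - A(t;y)$. Let $f := \det[A]_{\sfa,\sfb}$, and let the $g_j$ be the lower order minors of $[A]_{\sfa,\sfb}$ together with the constant $1$. All the minors vanish at $t = 0$, so a linear relation expressing $f$ through the $g_j$ cannot involve the constant. Hypothesis I) therefore gives $f(\,\cdot\,;y) \notin \cV(y)$ almost everywhere, and Lemma~\ref{lem: sublevel} i) applies. Since $\det[A-P]_{\sfa,\sfb} \in f + \cV(y)$, for $y$ outside a set $Z_L$ of measure $O(\sigma^{\kappa})$ we have
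\begin{equation}\label{eq: Kakeya sublevel}
 |\{t \in I_{\phi} : |\det[A(t;y) - P]_{\sfa,\sfb}| \leq \sigma\}| \lesssim \sigma^{\kappa} \qquad \text{for every matrix $P$.}
\end{equation}
With \eqref{eq: minors}, this proves $\bS(\gamma;\pi;B)$ for large $B$.

For $\gamma^J$ we use the same $Z_L$, and must estimate the set of $t \in [0,1]$ where
\begin{equation*}
 M(t) := P - \tau^{-1}\big(A(t_0+\tau t;y) - A(t_0;y)\big)
\end{equation*}
has $\fs(M(t)) \leq L^{-B}$. If $\tau \geq L^{-3d}$, apply \eqref{eq: minors} to $\tau M(t)$, and \eqref{eq: Kakeya sublevel} with $\tau P + A(t_0;y)$ in place of $P$. The set has measure $O(L^{3d}\sigma^{\kappa})$, which is at most $L^{-1}$ for large $B$.

If $\tau < L^{-3d}$, then $M(t) = P - t\,\partial_tA(t_0;y) + O(L^{-3d})$. For $B \geq 3d$, \eqref{eq: minors} gives $\det(P - t\,\partial_tA(t_0;y)) = O(L^{-2d})$ on our set. This is a polynomial in $t$ of degree $d$ whose leading coefficient has size $\gtrsim 1$. So $t$ lies within $O(L^{-2})$ of one of its complex roots, which suffices.\medskip

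\noindent II) Here $Hu = (u,Du)$ for some matrix $D$, and $\partial_{\ell}\gamma_{\ell}(t)H = (\partial^2_{xy}\phi)^{-1}(\Id - AD)$. By the Cauchy--Binet formula,
\begin{equation}\label{eq: Cauchy Binet}
 \det[\Id - AD]_{\sfa,\sfa} = 1 + \sum_{\emptyset \neq \sfa' \subseteq \sfa}\ \sum_{|\sfb'| = |\sfa'|} (-1)^{|\sfa'|}\det[D]_{\sfb',\sfa'}\det[A]_{\sfa',\sfb'},
\end{equation}
where $\sfb'$ ranges over subsets of $\{1,\dots,d\}$. This function lies in $1 + \cV(\ell)$. Apply Lemma~\ref{lem: sublevel} ii) with $f = 1$, with $\ell$ as the parameter and with base point $0$. After shrinking $\rho$, this and \eqref{eq: minors} give $\bS(\gamma;\pi;B)$ with $Z_L = \emptyset$.
\end{proof}

In \cite[\S5.1]{CGGHIW}, the expansion corresponding to \eqref{eq: Cauchy Binet} is taken to involve only $k$ columns of $A$. This is the step which fails for the phase in \S\ref{sec: example}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
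\section{Geometric maximal estimates}\label{sec: maximal}

For a regular family and $z \in \pi(\cL)$, put
\begin{equation*}
 \cM^{\delta}g(z) := \sup_{\ell \in \cL :\, \pi\ell = z} \delta^{-d}\int_{T_{\ell}^{\delta}}|g|.
\end{equation*}
By Proposition~\ref{prop: hyp}, the following result contains Theorem~\ref{thm: geom}.

\begin{theorem}\label{thm: abstract}
Let $\gamma$ be a regular family satisfying $\bS(\gamma;\pi;B)$, and let $k < p < \infty$. There is $\eta = \eta(n,p,B) > 0$ such that
\begin{equation*}
 \|\cM^{\delta}g\|_{L^p(\pi(\cL))} \lesssim_{n,p,B,C_{\circ}} \delta^{-m/p+\eta}\|g\|_p \qquad \text{for all $0 < \delta < 1$.}
\end{equation*}
\end{theorem}

\subsection{Finding a flat bush}
This subsection uses regularity only. We begin with a familiar refinement lemma.

\begin{lemma}\label{lem: prune}
Let $F_1, \dots, F_N$ be maps on a finite set $X \neq \emptyset$, where $F_j$ takes at most $M_j$ values. There is a non-empty $X' \subseteq X$ such that, for each $j$, every non-empty fibre of $F_j|_{X'}$ has at least $\#X/(NM_j)$ elements.
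\end{lemma}

\begin{proof}
While some non-empty fibre is too small, delete it. Each value of each $F_j$ causes at most one deletion, so fewer than $\#X$ elements are deleted in total.
\end{proof}

\begin{proposition}\label{prop: flat}
There are $c > 0$ and $C_2 \geq 1$, depending only on $n$, with the following property. Let $K \leq \delta^{-c}$ be large, and let $E \subseteq \G$ and a separated set $\T$ satisfy
\begin{equation}\label{eq: extremal}
 \#E \leq K\delta^{-k}, \qquad \#\T \geq K^{-1}\delta^{-d}, \qquad \#(T_{\ell} \cap E) \geq K^{-1}\delta^{-1} \ \text{ for all $\ell \in \T$.}
\end{equation}
Then, for $r := \delta^{1/(8n^3)}$, some $(r,K^{C_2})$-flat set $G$ has $\cI(\T,G) \geq K^{-C_2}\delta^{-n}$.
\end{proposition}

\begin{proof}
\underline{Step 1: Every bush covers much of $E$.} Apply Lemma~\ref{lem: prune} to the set of incidences $\{(\bx,\ell) \in E \times \T : \bx \in T_{\ell}\}$ and its two projections. Write $\bx \sim \ell$ for the surviving incidences, and discard from $E$ the points which have none. Each surviving curve has at least $(2K\delta)^{-1}$ incidences. Each point of $E$ has $\gtrapprox \delta^{-d-1+k} = \delta^{-m}$ incidences.

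Say that $\bx$ \textit{sees} $\bp$ \textit{along} $\ell$ if $\bx \sim \ell$, $\bp \sim \ell$, and the times of $\bx$ and $\bp$ differ by at least $K^{-2}$. If $\bx \sim \ell$, then $\bx$ sees $\gtrapprox \delta^{-1}$ points along $\ell$. By \eqref{eq: two points} and separation, it sees any given point along $\lessapprox 1$ curves. So for any set $\bbS$ of curves incident to $\bx$,
\begin{equation}\label{eq: bush}
 \#\{\bp \in E : \bx \text{ sees } \bp \text{ along some } \ell \in \bbS\} \gtrapprox \delta^{-1}\#\bbS.
\end{equation}
In particular, $\#E \gtrapprox \delta^{-k}$ and each point has $\lessapprox \delta^{-m}$ incidences.

Put $\theta := r^2$. Steps 2 and 3 prove the following.\medskip

\noindent\textbf{Claim.} There are $\bx_{\circ} = (x_{\circ},t_{\circ}) \in E$ and an affine $m$-plane $W \subset \R^d$ such that at least half of the curves $\ell$ with $\bx_{\circ} \sim \ell$ satisfy $\dist(\dot{\gamma}_{\ell}(t_{\circ}),W) \leq \theta$.\medskip

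\noindent\underline{Step 2: Transversal bushes.} Suppose the claim is false, and let $\bx = (x,t) \in E$. Choose curves $\ell_0, \dots, \ell_k$ incident to $\bx$ in succession, so that each velocity $\dot{\gamma}_{\ell_j}(t)$ is more than $\theta$ from the affine span of the previous ones. That span has dimension at most $m$, so at least half of the incident curves are available at each stage. The resulting tangent vectors satisfy
\begin{equation}\label{eq: transversal}
 \Big|\bigwedge_{j=0}^k \big(\dot{\gamma}_{\ell_j}(t),1\big)\Big| \geq \theta^k.
\end{equation}
Now choose a point $\bp_j$ seen from $\bx$ along each $\ell_j$. Counting as for \eqref{eq: bush}, we get $\gtrapprox \delta^{-k(k+1)} \gtrapprox (\#E)^{k+1}$ distinct tuples $(\bp_0,\dots,\bp_k) \in E^{k+1}$.

By pigeonholing, one tuple $(\bp_0,\dots,\bp_k)$ arises from $\gtrapprox \#E \gtrapprox \delta^{-k}$ points $\bx$. Some cube of side $\varrho := \theta^{k+1}$ contains a set $X$ of $\gtrapprox \varrho^n\delta^{-k}$ of these points. For $\bx \in X$, fix curves $\ell_j(\bx)$ satisfying \eqref{eq: transversal} along which $\bx$ sees $\bp_j$. By \eqref{eq: two points}, applied at the times of $\bp_j$ and $\bx$,
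\begin{equation}\label{eq: Lipschitz}
 |\ell_j(\bx) - \ell_j(\tilde{\bx})| \lessapprox |\bx - \tilde{\bx}| \qquad \text{for $\bx, \tilde{\bx} \in X$.}
\end{equation}
The $O(\delta)$ errors are absorbed because distinct grid points are $\delta$-separated.

Each map $\ell_j$ takes $\lessapprox \delta^{-m}$ values, since its values are incident to $\bp_j$. Lemma~\ref{lem: prune} gives a non-empty $X' \subseteq X$ on which all non-empty fibres of all the $\ell_j$ have $\gtrapprox \varrho^n\delta^{-1}$ elements.\medskip

\noindent\underline{Step 3: Counting chains.} Fix $\bx_0 \in X'$. A \textit{chain} is a sequence of points $\bx_j = (x_j,t_j) \in X'$, $0 \leq j \leq k+1$, which starts at $\bx_0$ and satisfies $\ell_j(\bx_{j+1}) = \ell_j(\bx_j)$ for $0 \leq j \leq k$. There are $\gtrapprox (\varrho^n\delta^{-1})^{k+1}$ chains. We show that few of them share an endpoint.

Let $e_j := (\dot{\gamma}_{\ell_j(\bx_0)}(t_0),1)$. As $\bx_j$ and $\bx_{j+1}$ lie in the tube of $\ell_j(\bx_j)$,
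\begin{equation}\label{eq: step}
 \bx_{j+1} - \bx_j = (t_{j+1} - t_j)e_j + \int_{t_j}^{t_{j+1}}\big[(\dot{\gamma}_{\ell_j(\bx_j)}(t),1) - e_j\big]\,\ud t + O(\delta).
\end{equation}
Let $(\tilde{\bx}_j)$ be a second chain with the same endpoint. Put $h_j := \bx_j - \tilde{\bx}_j$ and $h := \max_j|h_j|$, and compare the integrals in \eqref{eq: step} for the two chains. By \eqref{eq: Lipschitz}, the integrands have size $\lessapprox \varrho$ and differ by $\lessapprox h$. The intervals have length at most $\varrho$, and their endpoints differ by at most $h$. Hence, for some real numbers $c_j$,
\begin{equation}\label{eq: difference}
 h_{j+1} - h_j = c_je_j + O(K^C\varrho h + \delta), \qquad 0 \leq j \leq k.
\end{equation}
Since $h_0 = h_{k+1} = 0$, summing gives $\sum_j c_je_j = O(K^C\varrho h + \delta)$. By \eqref{eq: transversal}, each $c_j$ is then $O(\theta^{-k}(K^C\varrho h + \delta))$. Returning to \eqref{eq: difference}, we find
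\begin{equation*}
 h \lesssim K^C\theta h + \theta^{-k}\delta.
\end{equation*}
If $c$ is small, the first term can be absorbed and $h \lesssim \theta^{-k}\delta$.

A chain has $k$ intermediate points, so $O(\theta^{-nk^2})$ chains end at any given point. Using $k+1 \leq n$ and $\theta = \delta^{1/(4n^3)}$, we conclude that
\begin{equation*}
 \#E \gtrapprox \theta^{nk^2}(\varrho^n\delta^{-1})^{k+1} \geq \theta^{2n^3}\delta^{-k-1} = \delta^{-k-1/2}.
\end{equation*}
For small $c$ this contradicts \eqref{eq: extremal}. The claim follows.\medskip

\noindent\underline{Step 4: The flat set.} Let $\bbS$ be the set of curves in the claim, and let $G$ be the set of points seen from $\bx_{\circ}$ along them. By \eqref{eq: bush}, $\#G \gtrapprox \delta^{-k}$. Each point of $G$ has $\gtrapprox \delta^{-m}$ incidences, so $\cI(\T,G) \gtrapprox \delta^{-n}$.

The map $\Theta := \Theta_{t_{\circ}}$ sends $\bbS$ into the $O(r^2)$-neighbourhood of a bounded piece of the $m$-plane $\{x_{\circ}\} \times W$. By \eqref{eq: Theta}, $\bbS$ is covered by $O(r^{-m})$ balls of radius $r$, and hence so is each slice $G_t$. This is property a).

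Let $x, \tilde{x} \in G_t$ be seen along $\ell, \tilde{\ell} \in \bbS$. By \eqref{eq: two points}, $|\tilde{\ell} - \ell| \lessapprox |\tilde{x} - x| + \delta$. Taylor expansion of $\gamma$ and $\Theta$ about $\ell$ gives
\begin{equation*}
 \tilde{x} - x = \partial_{\ell}\gamma_{\ell}(t)\,(\partial_{\ell}\Theta(\ell))^{-1}\big(\Theta(\tilde{\ell}) - \Theta(\ell)\big) + O\big(\delta + |\tilde{\ell} - \ell|^2\big).
\end{equation*}
The vector $\Theta(\tilde{\ell}) - \Theta(\ell)$ lies within $O(r^2)$ of the $m$-dimensional subspace $\{0\} \times (W - W)$. So b) holds with constant $K^C$, where $V$ is the image of that subspace under $\partial_{\ell}\gamma_{\ell}(t)(\partial_{\ell}\Theta(\ell))^{-1}$.
\end{proof}

\subsection{Concluding the argument}

\begin{proof}[Proof (of Theorem~\ref{thm: abstract})]
We may assume $\delta$ is small. For $h \colon \G \to \R$, define
\begin{equation*}
 \mathsf{M}h(z) := \sup_{\pi\ell = z}\ \delta\sum_{\bx \in T_{\ell}}|h(\bx)|.
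\end{equation*}
If $h(\bx)$ is the average of $|g|$ over $\bx + [0,\delta)^n$, then $\cM^{\delta}g \leq \mathsf{M}h$ and $\delta^{n/p}\|h\|_{\ell^p} \leq \|g\|_p$. As $n - k = m$, we need $\|\mathsf{M}h\|_p \lesssim \delta^{k/p+\eta}\|h\|_{\ell^p}$. The range of $p$ is open, so by restricted weak-type interpolation \cite[Chapter V]{SW} it suffices to find, for each $p > k$, some $\eta' > 0$ with
\begin{equation}\label{eq: weak type}
 \nu^p|F| \lesssim \delta^{k+\eta'}\#E, \qquad F := \{\mathsf{M}\chi_E > \nu\},
\end{equation}
for all finite non-empty $E \subset \G$ and $0 < \nu \lesssim 1$. For each $z \in F$, fix a curve $\ell$ with $\pi\ell = z$ and $\#(T_{\ell} \cap E) > \nu/\delta$. Any $F' \subseteq F$ contains $\gtrsim |F'|\delta^{-d}$ points which are $\delta$-separated; let $\T(F')$ be the set of their curves.

We first prove the bush estimate
\begin{equation}\label{eq: bush estimate}
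 \nu^k|F|^{1/2} \lesssim \delta^k\#E.
\end{equation}
It is trivial if $\nu \lesssim \delta$. Otherwise, the tube of each curve in $\T(F)$ contains $\gtrsim (\nu/\delta)^2$ pairs of points of $E$ whose times differ by $\gtrsim \nu$. By \eqref{eq: two points}, each such pair lies in $O(\nu^{-d})$ of these tubes. Hence $|F|\delta^{-d}(\nu/\delta)^2 \lesssim \nu^{-d}(\#E)^2$, which is \eqref{eq: bush estimate} since $d+2 = 2k$.

Let $K := \delta^{-\varepsilon}$ with $\varepsilon := \min\{c, (8n^3C_1C_2B)^{-1}\}$. If $\#E > K\delta^{-k}$, then \eqref{eq: weak type} holds because $\nu^p|F| \lesssim 1$. If $\nu < K^{-1}$ or $|F| < K^{-1/2}$, it follows on multiplying \eqref{eq: bush estimate} by $\nu^{p-k}|F|^{1/2}$.

One of these cases must occur. If none does, let $Z$ be the set given by Theorem~\ref{thm: non-concentration} for the parameter $K^{C_2}$. Then $|F \setminus Z| \geq K^{-1/2}/2$, so $E$ and $\T := \T(F \setminus Z)$ satisfy \eqref{eq: extremal}. Proposition~\ref{prop: flat} gives an $(r,K^{C_2})$-flat set $G$ with $\cI(\T,G) \geq K^{-C_2}\delta^{-n}$. By the choice of $\varepsilon$ we have $\delta^{1/2} \leq r \leq K^{-C_1C_2B}$, and this contradicts Theorem~\ref{thm: non-concentration}.
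\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From maximal functions to oscillatory operators}\label{sec: osc}

From now on $a$ is supported where $|x|, |t|, |y| \leq \rho'$, with $\rho'$ small compared to $\rho$.

\subsection{Wave packets and local estimates}

\begin{lemma}\label{lem: local}
Let $2 < q < q(n)$. Under the hypotheses of the respective parts of Theorem~\ref{thm: osc}, there is $0 < \eta < \aH(q)$ such that:
\begin{enumerate}[I)]
\item $\|S^{\lambda}f\|_{L^q(B_R)} \lesssim R^{\aH(q)-\eta}\|f\|_{\infty}$ for all $\lambda \geq 1$ and all balls of radius $R \geq 1$;
\item $\|U^{\lambda}f\|_{L^q(\R^n)} \lesssim \lambda^{\aLS(q)-\eta}\|f\|_q$ for all $\lambda \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalise the norm of $f$ on the right to be $1$. Put $p := (q/2)'$, so that
\begin{equation}\label{eq: exponents}
 k < p < \infty, \qquad 2\aH(q) = 1 - k/p, \qquad 2\aLS(q) = 2\aH(q) + d/p.
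\end{equation}

\noindent\underline{Step 1: A common form.} In both cases it suffices to estimate $\|Tu\|_{L^q(RX)}$, where $T = S^R[\Phi;b]$, $X$ is a cube and $R$ is large.

In Case II), take $R := \lambda$, $[\Phi;b] := [\phi;a]$, $u := \hat{f}$ and $X := [-\rho',\rho']^n$.

In Case I), $S^{\lambda}f$ is supported in a ball of radius $O(\lambda)$. By a covering argument we may assume $R \leq \rho\lambda$ and replace $B_R$ by a cube $\lambda\bx_0 + [0,R]^n$, where $\bx_0 = (x_0,t_0)$ and $J := [t_0,t_0+R/\lambda] \subseteq I_{\phi}$. Then $S^{\lambda}f(\lambda\bx_0 + \,\cdot\,) = Tu$ with
\begin{equation*}
 \Phi := \phi_J, \quad b(\bx;y) := a(\bx_0 + R\bx/\lambda;y), \quad u := e^{i\lambda\phi(\bx_0;\,\cdot\,)}f, \quad X := [0,1]^n.
\end{equation*}
The derivatives of $\Phi$ and $b$ are bounded uniformly in $J$ and $\bx_0$.

In either case, by Proposition~\ref{prop: hyp}, Theorem~\ref{thm: abstract} applies to the curves of $\Phi$ with uniform constants and a gain $0 < \eta_0 \leq m/p$.\medskip

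\noindent\underline{Step 2: Wave packets.} Let $\delta := R^{-1/2}$. Fix a real smooth function $\varphi$ supported in the unit ball with $\|\varphi\|_2^2 = (2\pi)^{-d}$. For $\ell = (\omega,y) \in \R^{2d}$, set
\begin{equation*}
 \varphi_{\ell}(\xi) := \delta^{-3d/2}e^{-iR\inn{\omega}{\xi}}\varphi\big(\tfrac{\xi - y}{\delta}\big), \qquad \cW u(\ell) := \int u\,\overline{\varphi_{\ell}}.
\end{equation*}
Plancherel's theorem gives
\begin{align}
\label{eq: marginal I}
 \int|\cW u(\omega,y)|^2\,\ud\omega &= (2\pi)^d\delta^{-d}\int|u(\xi)|^2\varphi\big(\tfrac{\xi-y}{\delta}\big)^2\,\ud\xi, \\
\label{eq: marginal II}
 \int|\cW\hat{f}(\omega,y)|^2\,\ud y &= (2\pi)^d\delta^{-d}\int|f(x)|^2\big|\hat{\varphi}(\delta(x - R\omega))\big|^2\,\ud x.
\end{align}
By \eqref{eq: marginal I}, $\cW \colon L^2(\R^d) \to L^2(\R^{2d})$ is an isometry, so $u = \cW^*\cW u = \int\cW u(\ell)\varphi_{\ell}\,\ud\ell$. H\"older's inequality gives $\|\cW u\|_{\infty} \lesssim R^d$ in both cases.

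Tile $X$ by congruent cubes $Q$ of side $\sim \delta$, with centres $\bx_Q$. For small $\varepsilon > 0$, let
\begin{equation*}
 \Lambda_Q := \big\{(\omega,y) : |y| \leq 2\rho',\ |\partial_y\Phi(\bx_Q;y) - \omega| \leq R^{\varepsilon}\delta\big\}.
\end{equation*}
If $|y| > 2\rho'$, then $T\varphi_{\ell} = 0$. For the other $\ell \notin \Lambda_Q$, substitute $\xi = y + \delta\zeta$ in $T\varphi_{\ell}$. On $RQ$ the phase has $\zeta$-gradient $\delta^{-1}(\partial_y\Phi(\bx_Q;y) - \omega) + O(1)$ and bounded higher derivatives. Integration by parts gives
\begin{equation*}
 |T\varphi_{\ell}| \lesssim_N \delta^{-d/2}\big(\delta^{-1}|\partial_y\Phi(\bx_Q;y) - \omega|\big)^{-N} \qquad \text{on $RQ$, for every $N$.}
\end{equation*}
So the $\ell \notin \Lambda_Q$ contribute $O(R^{-10n})$ to $Tu$ on $RQ$. For the remaining part $\cW^*(\chi_{\Lambda_Q}\cW u)$ of $u$, use \eqref{eq: Stein} on a ball of radius $\sim R^{1/2}$. This is permitted because $T$ is $S^{\lambda}$ up to a translation and a unimodular factor. We obtain
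\begin{equation}\label{eq: one cube}
 \|Tu\|_{L^q(RQ)}^2 \lesssim R^{\aH(q)}\int_{\Lambda_Q}|\cW u|^2 + R^{-10n}.
\end{equation}

\noindent\underline{Step 3: Duality.} Choose $g_Q \geq 0$ with $\sum_Q g_Q^p = 1$ and
\begin{equation*}
 \|Tu\|^2_{L^q(RX)} = \sum_Q g_Q\|Tu\|^2_{L^q(RQ)}.
\end{equation*}
Put $g := \sum_Q g_Q\chi_Q$, so that $\|g\|_p \sim \delta^{n/p}$. If $\ell \in \Lambda_Q$, then $\ell \in \cL$ and, by \eqref{eq: curves} and H1), $Q \subset T_{\ell}^{\delta'}$ for a suitable $\delta' \sim R^{\varepsilon}\delta$. Therefore
\begin{equation*}
 \sum_{Q :\, \ell \in \Lambda_Q} g_Q \lesssim R^{d\varepsilon}\delta^{-1}\cM^{\delta'}g(\pi\ell).
\end{equation*}
By Theorem~\ref{thm: abstract} and \eqref{eq: exponents},
\begin{equation*}
 \delta^{-1}\|\cM^{\delta'}g\|_p \lesssim \delta^{-1+k/p+\eta_0} = R^{\aH(q)-\eta_0/2}.
\end{equation*}
Let $w(z)$ be the integral of $|\cW u|^2$ over $\{\pi\ell = z\}$. Summing \eqref{eq: one cube} against $g_Q$ and applying H\"older's inequality in $z$,
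\begin{equation*}
 \|Tu\|^2_{L^q(RX)} \lesssim R^{2\aH(q) - \eta_0/2 + d\varepsilon}\|w\|_{L^{q/2}(\pi(\cL))} + 1.
\end{equation*}
In Case I), \eqref{eq: marginal I} gives $w \leq 1$. In Case II), \eqref{eq: marginal II} shows that $w(\omega)$ is the convolution of $|f|^2$ with a kernel of mass $O(R^d)$, evaluated at $R\omega$. Hence $\|w\|_{q/2} \lesssim R^{d-2d/q} = R^{d/p}$. Taking $\varepsilon$ small and recalling \eqref{eq: exponents}, we obtain both estimates.
\end{proof}

\subsection{From local to global estimates}

\begin{proof}[Proof (of Theorem~\ref{thm: osc})]
Part II) is Lemma~\ref{lem: local} II). For part I), fix $2 < s < q(n)$ and let $\eta$ be given by Lemma~\ref{lem: local} I) at the exponent $s$. Normalise $\|f\|_{\infty}$ to be a small constant, so that $|S^{\lambda}f| \leq 1$. For $0 < \sigma < 1$, let
\begin{equation*}
 F := \{|S^{\lambda}f| > \sigma\}, \qquad h := \chi_F\,S^{\lambda}f/|S^{\lambda}f|.
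\end{equation*}
Split $h = \sum_Q h_Q$ along a grid of cubes of side $R \geq 1$. By duality,
\begin{equation*}
 \sigma^2|F|^2 \lesssim \|(S^{\lambda})^*h\|_2^2 = \sum_{Q,Q'}\inn{(S^{\lambda})^*h_Q}{(S^{\lambda})^*h_{Q'}}.
\end{equation*}
By the dual of \eqref{eq: Stein} with $q = 2$, equal or adjacent cubes contribute $O(R|F|)$.

By \eqref{eq: kernel}, the other pairs contribute at most a multiple of the integral of $|\bx - \bz|^{-m}$ over $\{(\bx,\bz) \in F^2 : |\bx - \bz| \geq R\}$. Put $\beta := m/2 + \eta$. For any ball of radius $r \geq 1$, Lemma~\ref{lem: local} and Chebyshev's inequality give
\begin{equation*}
 r^{-m}|F \cap B_r| \lesssim \sigma^{-s}r^{s(\aH(s)-\eta)-m} = \sigma^{-s}r^{1-s\beta}.
\end{equation*}
As $s\beta > 1$, we may sum over dyadic $r \geq R$ to obtain
\begin{equation*}
 \sigma^2|F| \lesssim R + \sigma^{-s}R^{1-s\beta}.
\end{equation*}
The choice $R := \sigma^{-1/\beta}$ yields $|F| \lesssim \sigma^{-2-1/\beta}$. Integrating in $\sigma$ gives $\|S^{\lambda}f\|_q \lesssim 1$ for all $q > 2 + 1/\beta$. Since $2 + 1/\beta < 2 + 2/m = q(n)$, the proof is complete.
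\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{A rank criterion for the Nikodym problem}

Condition $\bS(\gamma;\pi;B)$ tolerates polynomial losses in $\|H\|$, and this allows the constant rank assumption to be dropped. We use two classical facts; see \cite{BM}. First, the ring of germs of real analytic functions at a point is Noetherian. Second, \L ojasiewicz's inequality states that if $h$ is real analytic on an open set and has a zero there, then on each compact subset $|h| \gtrsim \dist(\,\cdot\,,h^{-1}(0))^{N'}$ for some $N' \geq 1$.

\begin{proof}[Proof (of Proposition~\ref{prop: rank})]
Hypothesis II$'$) was used only to verify $\bS(\gamma;\pi;B)$. We verify it again, with $Z_L = \emptyset$.

Let $F(t;\ell,c,D)$ be the sum of the squares of the $k \times k$ minors of $c\,\Id - A(t;\ell)D$. It is analytic near the compact set $\mathcal{C}$ on which $t \in I_{\phi}$, $\ell \in Y_{\phi} \times Y_{\phi}$, $|c| \leq 1$ and $\|D\| \leq 1$. Since \eqref{eq: rank} never holds, $F$ can vanish identically in $t$ only when $c = 0$.

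By the Noetherian property, near each point of $\mathcal{C}$ some $\partial_t^{j}F$ is a combination of lower order $t$-derivatives of $F$ with analytic coefficients. By compactness and uniqueness for linear differential equations, there is $N \geq 1$ such that, near $\mathcal{C}$, the function $h := \sum_{j \leq N}(\partial_t^jF)^2$ vanishes only where $F$ vanishes identically in $t$. \L ojasiewicz's inequality therefore gives $h \gtrsim |c|^{N'}$ on $\mathcal{C}$.

Given $\ell$ and $\|D\| \leq L$, put $F_0(t) := F(t;\ell,1/L,D/L)$. Its derivatives up to order $N+1$ are $O(1)$. So $I_{\phi}$ splits into $O(L^{N'})$ intervals, on each of which $|F_0^{(j)}| \gtrsim L^{-N'}$ for a single $j \leq N$. If $\fs(\Id - A(t;\ell)D) \lesssim L^{-B}$, then $F_0(t) \lesssim L^{-B}$. By \eqref{eq: vdC}, such $t$ form a set of measure $O(L^{N' + (N'-B)/N})$, which is at most $L^{-1}$ when $B$ is large.
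\end{proof}

\end{document}
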